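\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\K{\mathbb K}
\newcommand{\re}{\mathbf{Re}\,}
\newcommand{\im}{\mathbf{Im}\,}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The Gevrey index of nonlinear $p$-evolution equations]{The exact Gevrey index of the Cauchy problem for fully nonlinear $p$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

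\begin{document}

\begin{abstract}
We consider fully nonlinear evolution systems of arbitrary order on the line, with analytic nonlinearity and real, simple, nonzero characteristic roots. We compute algebraically a number $\Xi$ such that the Cauchy problem is locally well-posed, in both time directions, in the Gevrey class of order $\theta>1$ based on $L^q$ if and only if $\theta\,\Xi\leq1$. When this condition fails, there are arbitrarily small data with no solution in the class. The positive result holds for large data and allows variable coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A \emph{$p$-evolution equation with real characteristics} is of first order in time and of order $p\geq2$ in space, and has a dispersive principal part, see \cite{Miz}. Equations of Schr\"odinger type $(p=2)$, of KdV type $(p=3)$ and of Kawahara type $(p=5)$ are the standard examples. The nonlinear models are a main motivation for the study of the linear operators
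\begin{equation}\label{linear}
D_t+a_p(t)D_x^p+\sum_{j=1}^pa_{p-j}(t,x)D_x^{p-j},\qquad D=-i\partial,\quad x\in\R,
\end{equation}
with $a_p$ real and nonzero. A wave of frequency $\xi$ covers a distance of order $|\xi|^{p-1}$ in unit time, and the imaginary parts of the lower order coefficients amplify it along the way. If $a_{p-j}$ decays like $\langle x\rangle^{-\sigma_j}$, the amplification may reach $\exp(c|\xi|^\Xi)$, where
\begin{equation}\label{Xi}
\Xi=\max_{1\leq j\leq p-1}\{(p-1)(1-\sigma_j)-j+1\}.
\end{equation}
For $0<\Xi<1$ this leads to Gevrey classes of order $\theta\leq1/\Xi$.

The linear theory confirms this picture. We refer to \cite{KB,Dr} for $p=2$ and to \cite{AAC3} for $p=3$. For general $p$, Arias Junior, Ascanelli and Cappiello \cite{AACnec} proved that $\theta\,\Xi\leq1$ is necessary when the imaginary parts satisfy the corresponding lower bounds. With Machado \cite{AACM} they proved that $\theta\,\Xi<1$ is sufficient when $\sigma_j=\frac{p-j}{p-1}\sigma$ and the coefficients satisfy symbol estimates. The latter paper is our starting point.

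For nonlinear equations there are many sufficient conditions in Sobolev spaces, based on weights, on decay of the coefficients or on structural assumptions, see \cite{CKS,KPV,AB,AAW}. Some condition is needed: Christ \cite{Ch} showed that the Schr\"odinger equation with nonlinearity $u\partial_xu$ is ill-posed in every $H^s(\R)$. Sharp criteria in Sobolev spaces are due to Tsugawa \cite{Ts}, for periodic semilinear equations of odd order $p\geq5$ with at most three derivatives in the nonlinearity, and to Kondo and Okamoto \cite{KO1,KO2}, for semilinear Schr\"odinger equations. In the Gevrey setting the closest result is \cite{AACkdv}, which gives sufficient conditions for a class of third order equations with decaying coefficients. We are not aware of an earlier determination of a finite Gevrey threshold $\theta>1$ produced by the nonlinearity, even for Christ's equation.

\medskip
Here we determine the threshold for fully nonlinear systems of every order. We consider
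\begin{equation}\label{CP}
\partial_tu=F\big(b(t,x),Ju\big),\qquad u(0,x)=g(x),\qquad Ju:=(u,\partial_xu,\dots,\partial_x^pu),
\end{equation}
where $u$ takes values in $\K^N$, with $\K=\R$ or $\C$. The function $F=F(y,z_0,\dots,z_p)$ is real analytic on $\Omega=\Omega_1\times\Omega_2$, where $\Omega_1\subset\R^{N_0}$ and $\Omega_2\subset\K^{N(p+1)}$ are convex open neighbourhoods of the origin. It satisfies $F(y,0)=0$, and it is holomorphic in $z$ if $\K=\C$. Equations containing $\bar u$ are regarded as real systems. The given function $b$ collects the variable coefficients, and the equation is \emph{autonomous} if $N_0=0$. We put $A_j=\partial F/\partial z_j$, fix $\theta>1$, and assume:
\begin{itemize}
\item[(A)] the eigenvalues $a_1,\dots,a_N$ of $i^{p-1}A_p$ are real, simple and nonzero on $\Omega$;
\item[(B)] $b$ maps $[-1,1]\times\R$ into a compact subset of $\Omega_1$, and for some $\beta_i\geq0$
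$$|\partial_t^l\partial_x^kb|\leq C^{k+l+1}(k+pl)!^\theta,\qquad|\partial_x^kb_i|\leq C_k\langle x\rangle^{-\beta_i},\qquad k,l\geq0,\quad1\leq i\leq N_0.$$
\end{itemize}

For $1\leq q\leq\infty$, let $G^\theta_q$ be the space of all $g\in C^\infty(\R)$ such that, for some $C$,
$$\|\partial_x^kg\|_{L^q}\leq C^{k+1}k!^\theta,\qquad k\geq0.$$
Thus $G_2^\theta$ is the space $\mathcal H^\infty_\theta(\R)$ of \cite{AACM}, and $G^\theta_\infty$ imposes no decay. A subset of $G_q^\theta$ is \emph{admissible} if its elements share a constant $C$ and their jets $Jg$ take values in one compact subset of $\Omega_2$. A \emph{solution of class $G_q^\theta$} is a classical solution such that the functions $u(t,\cdot)$ form an admissible set.

The coefficients $\im a_{p-j}$ of \eqref{linear} are replaced by the following quantities. Let $\partial$ be the total $x$-derivative, acting on functions of $b$, $u$ and their $x$-derivatives, and let $L=\sum_jA_j\partial^j$ be the linearized operator. For $1\leq k\leq N$ the equation $L\Psi=i\sgn(a_k)\lambda^p\Psi$ has a formal solution
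\begin{equation}\label{WKB}
\Psi=e^{i\int\mu}\sum_{j\geq0}w_j\lambda^{-j},\qquad\mu=\sum_{j\geq0}\mu_j\lambda^{1-j},\qquad\mu_0=|a_k|^{-1/p},\quad w_0\neq0.
\end{equation}
Its coefficients are functions of finitely many derivatives of $(b,u)$, found by an algebraic recursion. The \emph{densities} of the equation are
$$\rho_{kj}:=\im\mu_j,\qquad1\leq k\leq N,\quad1\leq j\leq p-1.$$
They are determined up to total derivatives, see Section \ref{sec:normal}.

Give the weight $1/q$ to $u$ and its derivatives, and the weight $\beta_i$ to $b_i$ and its derivatives. The weight of a monomial is the sum of the weights of its factors. Split the Taylor series of $\rho_{kj}$ at the origin into \emph{parts}, that is, polynomials homogeneous both in degree and in weight. We define
$$\sigma_j:=\text{the least weight of a part of }\rho_{1j},\dots,\rho_{Nj}\text{ which is not a total derivative},$$
with $\sigma_j=\infty$ if there is no such part. From now on $\Xi$ is given by \eqref{Xi} with these $\sigma_j$. Our main results are the following two theorems.

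\begin{theorem}\label{thm1}
Let $\theta>1$ and $1\leq q\leq\infty$. Assume \textup{(A)}, \textup{(B)} and $\theta\,\Xi\leq1$. Then for every admissible set $\mathcal B\subset G_q^\theta$ there is $T_*>0$ such that, for each $g\in\mathcal B$, problem \eqref{CP} has a unique solution $u$ of class $G_q^\theta$ on $[-T_*,T_*]$. All the functions $u(t,\cdot)$ belong to one admissible set. The map $g\mapsto u$ is uniformly continuous from $\mathcal B$, with the $L^q$ distance, to $C([-T_*,T_*];L^q)$.
\end{theorem}

By interpolation, the dependence on the data is also continuous in a Gevrey norm.

\begin{theorem}\label{thm2}
Let $\theta>1$ and $1\leq q\leq\infty$. Assume that the equation is autonomous, satisfies \textup{(A)}, and that $\theta\,\Xi>1$. Then there are arbitrarily small $g\in G_q^\theta$ for which \eqref{CP} has no solution of class $G^\theta_\infty$, and hence none of class $G_q^\theta$, on any interval $[-T,T]$.
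\end{theorem}

For autonomous equations, local well-posedness in $G_q^\theta$ is therefore \emph{equivalent} to $\theta\,\Xi\leq1$.

\begin{remark}
For an autonomous equation and $q=2$, the number $2\Xi$ is an integer or $-\infty$. So the set of $\theta>1$ for which the problem is well-posed in $\mathcal H^\infty_\theta(\R)$ is $(1,\infty)$, or $(1,2]$, or empty. The second case can occur only for even $p$. For $\partial_tu=i\partial_x^2u+u^n\partial_xu$ the density is $\frac12\im(u^n)$ and $\Xi=1-n/q$. In particular, Christ's equation is well-posed in $\mathcal H^\infty_\theta(\R)$, $\theta>1$, exactly when $\theta\leq2$. For the real equation $\partial_tu=\partial_x^pu+u^n\partial_x^mu$, with $p$ odd and $m$ even, $2\leq m<p$, one finds $\Xi=m-(p-1)n/q$. Every threshold thus occurs for a suitable $q$.
\end{remark}

\begin{remark}
For an autonomous equation and $q=\infty$ there is a dichotomy. The problem is well-posed for all $\theta>1$ if all the densities are total derivatives, and for no $\theta>1$ otherwise. The first case includes all quasilinear Hamiltonian equations of KdV type, see Remark \ref{remham}. These are then solvable for arbitrary bounded Gevrey data. By uniform continuity, almost periodic data give solutions which are almost periodic in $x$, with no condition on the frequencies. For bounded data of finite regularity and first order nonlinearities, see \cite{Zh}.
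\end{remark}

\begin{remark}
For the operator \eqref{linear}, let $b$ consist of $a_p(t)-a_p(0)$ and of the real and imaginary parts of the $a_{p-j}$. Modulo total derivatives, every term of $\rho_{1j}$ involves one of $a_{p-1},\dots,a_{p-j}$. Hence our $\Xi$ does not exceed the linear one. Theorem \ref{thm1} then gives the range of indices in \cite{AACM}, together with its endpoint. It does not contain the theorem of \cite{AACM}, which is global in time and requires only continuity in $t$.
\end{remark}

The passage from linear to nonlinear equations meets three obstacles. First, the leading coefficient depends on $x$ through $u$. The frequency $\xi$ can then change by a fixed factor in an arbitrarily short time, and so can the Gevrey radius in $x$. We measure regularity by the \emph{time} frequency, which changes slowly. Second, waves travelling in opposite directions need opposite exponential weights, so their coupling must be shown to be exponentially small. We separate them by the signs of the space and time frequencies. Third, the cancellations in the densities are nonlinear in the coefficients. The linear equation satisfied by a difference of two solutions does not inherit them, and uniqueness needs its own argument.

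Several ingredients have a history. The spatial weight is a variant of the changes of variable in \cite{KB,AACM}. The $\mu_j$ are essentially the canonical densities of the theory of integrable equations \cite{MSS}, and similar expressions govern linear $L^2$ well-posedness for $p=4$, see \cite{Tar}. We also use the Combes--Thomas conjugation \cite{CT}, Moser's iteration \cite{Mo}, a reduction of periodic operators to constant coefficients as in \cite{BBM}, and logarithmic convexity \cite{AN}. Baire's theorem is used to prove non-existence also in \cite{KO2}.

Section \ref{sec:spaces} introduces the function spaces, and Section \ref{sec:normal} puts $L$ in a normal form. In Section \ref{sec:conj} we conjugate the linearized operator by an exponential weight, and in Section \ref{sec:below} we bound the result from below. Section \ref{sec:linear} solves the linear problem. The two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

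\section{Anisotropic Gevrey spaces}\label{sec:spaces}

Write $\bx=(t,x)$ and let $\zeta=(\tau,\xi)$ be the dual variable. By the spectrum of a function we mean the support of its Fourier transform. For a constant $B\geq10$, to be fixed in Lemma \ref{lemell}, put
$$[\zeta]=\max\{|\tau|^{1/p},|\xi|/B\},\qquad\omega(\zeta)=[\zeta]^{1/\theta}.$$
Both functions are subadditive. By concavity,
\begin{equation}\label{concave}
\omega(\zeta_1+\dots+\zeta_n)\leq\omega(\zeta_1)+\theta^{-1}\sum_{i>1}\omega(\zeta_i)\qquad\text{if }[\zeta_1]=\max_i[\zeta_i].
\end{equation}
Take a real even $\chi_0\in C_0^\infty((-1,1)^2)$ whose integer translates sum to $1$. Let $\Box_n$, $n\in\Z^2$, be the Fourier multiplier with symbol $\chi_0(\zeta-n)$. For $s\in\R$ and $1\leq r\leq\infty$ set
$$\|v\|_{s,r}=\sum_{n\in\Z^2}e^{s\omega(n)}\|\Box_nv\|_{L^r(\R^2)}.$$
For $s\geq0$ this norm defines a weighted modulation space $X_s^r$. Since $\Box_nv$ has spectrum in a square of side $2$, it is reproduced by convolution with a modulated Schwartz function. Hence
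\begin{equation}\label{PP}
|\Box_nv|\leq C\langle\cdot\rangle^{-10}*|\Box_nv|.
\end{equation}
In particular $X_s^r\subset X_s^\infty$. Derivatives map $X^r_{s'}$ continuously to $X_s^r$ when $s'>s$.

\begin{lemma}\label{lemspaces}
\textup{(i)} Functions satisfying, with a common $C$,
\begin{equation}\label{aniso}
\|\partial_t^l\partial_x^kv\|_{L^r}\leq C^{k+l+1}(k+pl)!^\theta,\qquad k,l\geq0,
\end{equation}
form a bounded subset of $X_s^r$ for some $s>0$. Conversely, bounded subsets of $X_s^r$, $s>0$, satisfy \eqref{aniso}. Functions of $t$ of class $G^2_\infty$, and functions holomorphic and bounded on a strip around $\R^2$, belong to every $X_s^\infty$.

\textup{(ii)} For $s\geq0$ we have $\|vw\|_{s,r}\leq C\|v\|_{s,\infty}\|w\|_{s,r}$ and
$$\|v_1\cdots v_n\|_{s,r}\leq C^n\sum_i\|v_i\|_{s,r}\prod_{l\neq i}\|v_l\|_{s/\theta,\infty}.$$

\textup{(iii)} The norm $\|v\|_{s,r}$ is logarithmically convex in $s$. If $0<\kappa<1$ and $s<\kappa s'$, then $\|v\|_{s,r}\leq C\|v\|_{L^r}^{1-\kappa}\|v\|_{s',r}^\kappa$.
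\end{lemma}

\begin{proof}
Part (i) follows from Bernstein's inequalities by optimizing in $k$ and $l$; for the last assertion note that $2<p\theta$. For (ii), expand each factor into its pieces $\Box_nv_i$, and use subadditivity or \eqref{concave}. Part (iii) follows from H\"older's inequality and from the two bounds $\|\Box_nv\|_{L^r}\leq C\|v\|_{L^r}$ and $\|\Box_nv\|_{L^r}\leq e^{-s'\omega(n)}\|v\|_{s',r}$.
\end{proof}

Unless otherwise stated, time cutoffs are of class $G^2_\infty$ with values in $[0,1]$. The next lemma is of a known type, cf. \cite{Tah}.

\begin{lemma}\label{lemformal}
Let $g$ range in an admissible subset of $G_q^\theta$ and let $|t_0|<1$. The formal solution $\sum_lg_l(x)(t-t_0)^l$ of the equation, with $g_0=g$, satisfies
$$\|\partial_x^kg_l\|_{L^q}\leq C^{k+l+1}k!^\theta\,l!^{p\theta-1}.$$
Consequently every solution of class $G_q^\theta$ satisfies \eqref{aniso}, with $r=q$, on its time interval.
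\end{lemma}

\begin{proof}
Let $|h|_\varrho=\sum_k\varrho^kk!^{-\theta}\|\partial_x^kh\|$. Here $\|\cdot\|$ is the norm of $L^\infty$ for the coefficients and of $L^q\cap L^\infty$ for the unknown. These norms are submultiplicative. Fix a small $\varrho_0$ and put
$$|h|_{(l)}=\sup_{\varrho_0/2\leq\varrho<\varrho_0}(\varrho_0-\varrho)^{p\theta l}|h|_\varrho.$$
In this range $|Jh|_{\varrho'}\leq C(\varrho-\varrho')^{-p\theta}|h|_\varrho$ for $\varrho'<\varrho$. Taking $\varrho-\varrho'=(\varrho_0-\varrho')/(l+2)$ we obtain
$$|Jh|_{(l+1)}\leq C(l+1)^{p\theta}|h|_{(l)},\qquad|hh'|_{(l+l')}\leq|h|_{(l)}|h'|_{(l')}.$$
We can write $F=G(y,z)z$ with $G$ analytic. By Cauchy's estimates and the stability of Gevrey classes under composition, the Taylor expansion of $F$ at $(b(t_0),Jg)$ is majorized in these norms by $C/(1-CX)$.

Let $W_l$ be the coefficient of $(t-t_0)^l$ in $(b,Ju)$, and let $X(t)=\sum_{l\geq1}l!^{1-p\theta}|W_l|_{(l)}t^l$. The function $(l+1)g_{l+1}$ is the coefficient of $(t-t_0)^l$ in $F(b,Ju)$. Since $l_1!\cdots l_n!\leq(l_1+\dots+l_n)!$, the series $X$ is majorized coefficientwise by
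$$\frac{Ct}{1-Ct}+\frac{Ct}{1-CX}.$$
The corresponding equation for $X$ has an analytic solution vanishing at $0$, which majorizes $X$ by induction.
\end{proof}

\section{Construction of a normal form}\label{sec:normal}

\subsection{The densities}
Let $Z_l$ be a real vector variable standing for $\partial_x^l(b,u)$. Let $\mathcal A$ be the algebra of complex-valued real analytic functions of finitely many $Z_l$, defined whenever $(y,z)\in\Omega$. The total derivative is $\partial=\sum_lZ_{l+1}\cdot\partial/\partial Z_l$, and $D=-i\partial$. We write $h[u]$ for the value of $h\in\mathcal A$ on $(b,u)$. Formal pseudodifferential operators are series $\sum_{j\leq m}h_jD^j$ with coefficients in $\mathcal A$, composed by the Leibniz rule.

Since $\Omega$ is convex, parallel transport along rays from the origin gives nonvanishing analytic eigenvectors $e_k$ of $i^{p-1}A_p$. Take $w_0=e_k$ in \eqref{WKB}. The coefficient of $\lambda^{p-j}$ in the equation for $\Psi$ expresses
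$$\mu_0^p(i^{p-1}A_p-a_k)w_j+p\,a_k\mu_0^{p-1}\mu_jw_0$$
in terms of the preceding coefficients. By (A), this determines $\mu_j\in\mathcal A$, and it determines $w_j$ modulo $w_0$. Another normalization multiplies the amplitude by a scalar series $h$ and adds $i\partial\log h$ to $\mu$. The logarithm exists by convexity. So $\rho_{kj}$ is well defined modulo $\partial\mathcal A$.

Formal operators act on series of the form \eqref{WKB}. Therefore the classes of the $\rho_{kj}$ are unchanged if $L$ is conjugated by an elliptic formal operator of order zero. They are also unchanged if terms of order $\leq0$ are added to $L$, because such terms enter the recursion only for $j\geq p$.

Let $\mathcal I_\sigma$ consist of the elements of $\mathcal A$ whose Taylor series at the origin contains only monomials of weight at least $\sigma$. It is an ideal, stable under $\partial$ and complex conjugation.

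\begin{lemma}\label{lemeuler}
Let $\sigma>0$. If all the parts of $\rho\in\mathcal A$ of weight less than $\sigma$ are total derivatives, then $\rho\in\partial\mathcal A+\mathcal I_\sigma$.
\end{lemma}

\begin{proof}
Let $\mathsf E=\sum_l(-\partial)^l\partial/\partial Z_l$ be the Euler operator. Integrating by parts in $\rho(Z)-\rho(0)=\int_0^1\frac d{ds}\rho(sZ)\,ds$ gives
\begin{equation}\label{homotopy}
\rho(Z)\equiv\rho(0)+\int_0^1Z_0\cdot(\mathsf E\rho)(sZ)\,ds\pmod{\partial\mathcal A}.
\end{equation}
Here $\rho(0)=0$, as total derivatives vanish at the origin. The map $\rho\mapsto Z_0\cdot\mathsf E\rho$ preserves degrees and weights and annihilates total derivatives. So the integral belongs to $\mathcal I_\sigma$.
\end{proof}

\subsection{Reduction of the operator $L$}
The inequality $\theta\,\Xi\leq1$ is equivalent to
\begin{equation}\label{star}
\sigma_j\geq\sigma_j^*:=\frac{p-j-1/\theta}{p-1},\qquad1\leq j\leq p-1.
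\end{equation}
The numbers $\sigma_j^*$ lie in $(0,1)$ and decrease with $j$.

\begin{proposition}\label{propnormal}
There are an elliptic matrix differential operator $\mathcal U$ of order $p$ and a diagonal differential operator $\ell=\diag(\ell_k)$, both with coefficients in $\mathcal A$, such that $\mathcal UL-\ell\,\mathcal U$ has order at most $p$ and
$$\ell_k=iH_k+\sum_{j=1}^{p-1}\fg_{kj}D^{p-j}.$$
Here $H_k$ is formally self-adjoint with principal part $a_kD^p$, and the densities of $\ell_k$ are the $\rho_{kj}$. The rows of the leading coefficient of $\mathcal U$ are left eigenvectors of $A_p$. If $\theta\,\Xi\leq1$, we can arrange that $\fg_{kj}\in\mathcal I_{\sigma_j^*}$, and the formal adjoint $L^*$ has a reduction of the same kind.
\end{proposition}

\begin{proof}
Conjugate $L$ by the matrix of eigenvectors. Then remove the off-diagonal terms of order $p-j$, for $j=1,\dots,p-1$, by conjugations with operators $I+R_jD^{-j}$. This is possible because the $a_k$ are distinct. We obtain an elliptic formal operator $U$ of order zero with $ULU^{-1}=\ell$ modulo order zero.

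Suppose that \eqref{star} holds, and drop the index $k$. Modulo order zero we can write
$$\ell=iH+G,\qquad G=\frac12\sum_{j=1}^{p-1}(\fg_jD^{p-j}+D^{p-j}\fg_j),$$
with $H$ formally self-adjoint and $\fg_j$ real. Assume by induction that $\fg_i\in\mathcal I_{\sigma_i^*}$ for $i<j$. Let $\Psi=e^{i\int\mu}$ be the formal solution for $\ell$. By Lagrange's identity,
\begin{equation}\label{lagrange}
\re(\overline\Psi\,iH\Psi)=\partial(\mathcal J|\Psi|^2),\qquad\mathcal J=\tfrac p2\,a\mu_0^{p-1}\lambda^{p-1}+\cdots,
\end{equation}
where $\mathcal J$ is a real formal series. Since $\re(\Psi^{-1}\ell\Psi)=0$ and $\partial|\Psi|^2=-2\,\im\mu\,|\Psi|^2$, it follows that
$$\im\mu=\frac12\partial\log|\mathcal J|+\frac{\re(\Psi^{-1}G\Psi)}{2\mathcal J}+O(\lambda^{1-p}).$$
The coefficient of $\lambda^{1-j}$ gives
$$\rho_j\equiv\frac{\fg_j}{p\,a\mu_0^{j-1}}\pmod{\partial\mathcal A+\mathcal I_{\sigma_j^*}}.$$
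By Lemma \ref{lemeuler} there is a real $h\in\mathcal A$ with $\fg_j-p\,a\mu_0^{j-1}\partial h\in\mathcal I_{\sigma_j^*}$. Put $V=e^h$ if $j=1$, and $V=1+h\mu_0^{j-1}D^{1-j}$ if $j>1$. Using $\mu_0=|a|^{-1/p}$, we compute
$$V\ell V^{-1}=\ell-p\,a\mu_0^{j-1}(\partial h)D^{p-j}+\text{lower order terms}.$$
This completes the induction. Moving the derivatives in $G$ to the right gives the stated form, because the ideals $\mathcal I_{\sigma_j^*}$ increase with $j$.

Finally, let $\mathcal U$ be the differential part of $\ell U$. Then $\mathcal UL-\ell\,\mathcal U$ has order at most $p$. For $L^*$ use $(U^*)^{-1}$ and $\ell^*$ in place of $U$ and $\ell$.
\end{proof}

\begin{remark}\label{remham}
Consider a real scalar equation $\partial_tu=\partial_x\mathsf Eh$ satisfying (A). Then $L=\partial S$ with $S$ formally self-adjoint. Put $\Psi_1=\partial^{-1}\Psi$. We have $S\Psi=i\sgn(a)\lambda^p\Psi_1$, so $\re(\overline\Psi\,iS\Psi)=-\frac12\sgn(a)\lambda^p\partial|\Psi_1|^2$. Together with \eqref{lagrange} for $S$, this gives $\partial(\mathcal J|\Psi|^2)=0$, where now $\mathcal J=\frac p2a(\mu_0\lambda)^{p-2}+\cdots$. Hence $2\,\im\mu=\partial\log|\mathcal J|$, and $\Xi=-\infty$.
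\end{remark}

\section{Conjugation of the linearized operator}\label{sec:conj}

In Sections \ref{sec:conj}--\ref{sec:proof1} we assume $\theta\,\Xi\leq1$. We multiply $b$ by a time cutoff, so that it is unchanged for $|t|\leq1/2$ and vanishes for $|t|\geq1$. Fix a compact set $\mathcal K\subset\Omega$ and positive numbers $s_0,\delta,M$ with $12\delta\leq s_0$. Put $\mathcal M_s=1+\sum_j\|A_j[u]\|_{s,\infty}$. We consider functions $u$ on $\R^2$ such that
\begin{equation}\label{hyp}
u=0\text{ for }t\leq-1,\qquad(b,Ju)\in\mathcal K,\qquad\|u\|_{s_0,q}+\mathcal M_{s_0+\delta}\leq M.
\end{equation}
For $\gamma\geq0$ and $0<T\leq1/2$ we study
\begin{equation}\label{P}
P=\partial_t+\gamma-L[u]+c(t)D_x^2,\qquad c(t)=\begin{cases}0,&|t|\leq T,\\e^{-1/(|t|-T)},&|t|>T.\end{cases}
\end{equation}
The dissipative term allows us to work on the whole time axis. The norms $\|c\|_{s,\infty}$ are bounded independently of $T$.

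\subsection{Majorants of the coefficients}

\begin{lemma}\label{lemmaj}
There are positive functions $m_1,\dots,m_{p-1}$ on $\R$, holomorphic for $|\im x|\leq1$, such that
$$|\fg_{kj}[u](t,x)|\leq m_j(x)\leq C,\qquad|m_j(x+x')|\leq Cm_j(x),\qquad\int_Im_j\leq C|I|^{1-\sigma_j^*}$$
for all real $t,x$, all complex $x'$ with $|x'|\leq1$, and all intervals $I$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_j^*$. Expand $\fg_{kj}$ by Taylor's formula in the variables of positive weight. The coefficients of the monomials of weight less than $\sigma$ vanish identically, by analyticity. So on compact sets $|\fg_{kj}|$ is bounded by a constant times a finite sum of moduli of monomials of weight at least $\sigma$.

By \eqref{PP}, the finitely many derivatives of $u$ which occur are bounded, uniformly in $t$, by a function $m_0=\langle\cdot\rangle^{-5}*f$ with $f\geq0$ and $\|f\|_{L^q(\R)}\leq C$. Each monomial is thus bounded by $Cm_0^n\langle x\rangle^{-\beta}$, with $n/q+\beta\geq\sigma$. Since $m_0$ is bounded, we may decrease $n$ and $\beta$ to real numbers with $n/q+\beta=\sigma<1$. H\"older's inequality then gives
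$$\int_Im_0^n\langle x\rangle^{-\beta}dx\leq C\Big(\int_I\langle x\rangle^{-\beta/(1-n/q)}dx\Big)^{1-n/q}\leq C|I|^{1-\sigma}.$$
Add up these functions and $\langle x\rangle^{-2}$. The sum varies by a bounded factor on unit intervals. A large multiple of its convolution with $(4+x^2)^{-1}$ has all the required properties.
\end{proof}

\subsection{The weight}
Fix $n\in\Z^2$ and put $\lambda=[n]$, $\omega=\lambda^{1/\theta}$. Let $\varsigma_1,\varsigma_2\in\{\pm1\}$ be the signs of the components of $n$, and let $\varsigma=\varsigma_1\varsigma_2$. We use the rescaled frequency
$$\hat\zeta=(\hat\tau,\hat\xi)=\Big(\frac\tau{\lambda^p},\frac\xi{B\lambda}\Big)$$
with the maximum norm, so that $|\hat n|=1$.

The parameters $M_1,M_2,\eps,T$ below are chosen in this order, and then $\lambda$ is taken large. In this section and the next, the constants $C,c_1$ may depend on $b,\mathcal K,s_0,\delta,M$, and on $M_1$ once it is fixed. They do not depend on $M_2,\eps,T$. The symbol $o(\cdot)$ refers to $\lambda\to\infty$ with all the parameters fixed.

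Put
$$\fm=\sum_{j=1}^{p-1}\lambda^{1-j}m_j,\qquad R=T\lambda^{p-1},\qquad\Lambda(x)=M_1\int_0^\infty\fm(x-x')e^{-x'/R}dx'.$$
Then $\Lambda'=M_1\fm-\Lambda/R$ and $|\partial_x^k\fm|\leq C_k\fm$. By \eqref{star} we have $\lambda^{1-j}R^{1-\sigma_j^*}=T^{1-\sigma_j^*}\omega$. Lemma \ref{lemmaj} therefore gives
\begin{equation}\label{Lambda}
|\Lambda(x)|\leq CM_1T^\iota\omega\quad\text{for }|\im x|\leq1,\qquad\iota:=\frac1{(p-1)\theta}.
\end{equation}
The small factor $T^\iota$ is what allows equality in $\theta\,\Xi\leq1$. Define
$$\Theta=(\eps^{-1}+T^{\iota-1})\,\omega,\qquad\varphi(t,x)=\varsigma\Lambda(x)-M_2T\Theta\arctan(t/T).$$
We choose $T$, independently of $\lambda$, so small that
\begin{equation}\label{smallphi}
|\varphi|\leq\eps s_0\omega/3\qquad\text{for }|\im t|,\ |\im x|\leq T/2.
\end{equation}
Finally, for $\bx_0\in\R^2$ let
$$\psi(\bx)=\big(1+\lambda^{-2p}(t-t_0)^2+\lambda^{-2p}(x-x_0)^2\big)^{-2},\qquad\Phi=e^\varphi\psi,\qquad Q=\Phi P\Phi^{-1}.$$
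The factor $\psi$ serves to pass from $L^2$ to $L^r$. All estimates are uniform in $\bx_0$.

\subsection{The conjugated operator}
We have $\partial_t\log\Phi=\partial_t\varphi+O(\lambda^{-p})$. The function $\partial_x\log\Phi-\varsigma M_1\fm$ is $O(\Theta\lambda^{1-p})=o(1)$, together with all its derivatives. By Lemma \ref{lemspaces},
\begin{equation}\label{Qcoeff}
Q=\partial_t+\gamma+\sum_{j\leq p}B_j\partial_x^j,\qquad\|B_p\|_{s_0,\infty}\leq C,\qquad\|B_j\|_{s_0,\infty}=o(\lambda^{p-j})\quad(j<p).
\end{equation}
From $\Phi D_x\Phi^{-1}=D_x+i\partial_x\log\Phi$ we also get
\begin{equation}\label{conjell}
-\Phi\ell_k\Phi^{-1}=-iH_k+p\,\varsigma M_1a_k\fm D_x^{p-1}-\sum_j\fg_{kj}D_x^{p-j}+\mathcal R'+\mathcal R''.
\end{equation}
Here $\mathcal R'$ has order $p-2$ and coefficients $O(\fm)$, while $\mathcal R''$ has order $p-1$ and coefficients $O(\Theta\lambda^{1-p})$. Put $\mathcal U_\Phi=\Phi\,\mathcal U[u]\Phi^{-1}$. Proposition \ref{propnormal} gives
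\begin{equation}\label{intertwine}
\Phi(\partial_t+\gamma+cD_x^2-\ell)\Phi^{-1}\mathcal U_\Phi=\mathcal U_\Phi Q+\mathcal R_p+c(t)\mathcal R_{p+1},
\end{equation}
where $\mathcal R_i$ is a differential operator in $x$ of order $i$ with bounded coefficients.

\section{Estimates from below}\label{sec:below}

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^2)$. We consider the three regions
\begin{gather*}
\Gamma_0=\{\tfrac12\leq\varsigma_1\hat\tau\leq2,\ B^{-2}\leq\varsigma_2\hat\xi\leq1\},\\
\Gamma_1=\{\tfrac12\leq|\hat\tau|\leq2,\ |\hat\xi|\leq6B^{-2}\},\qquad\Gamma_2=\{|\hat\tau|\leq2,\ \tfrac16\leq|\hat\xi|\leq2\}.
\end{gather*}

\begin{lemma}\label{lemell}
If $B$ is large, depending only on $\mathcal K$, and $\lambda$ is large, then $\|Qw\|\geq\frac14\lambda^p\|w\|$ for all $w\in L^2$ with spectrum in $\Gamma_1$, and for all $w\in L^2$ with spectrum in $\Gamma_2$.
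\end{lemma}

\begin{proof}
On $\Gamma_1$ we have $\|(\partial_t+\gamma)w\|\geq\frac12\lambda^p\|w\|$. The other terms of $Qw$ have norm at most $(C_{\mathcal K}B^{-p}+o(1))\lambda^p\|w\|$.

On $\Gamma_2$ put $Y=U_0w$, where the matrix $U_0$ diagonalizes $A_p$. Then
$$U_0Qw=\big(\partial_t+\gamma+cD_x^2-i\diag(a_k)D_x^p\big)Y$$
up to a term of norm $o(\lambda^p)\|w\|$. Pair with $\diag(\sgn a_k)D_x^pY$ and take imaginary parts. The terms with $\gamma$ and $c$ drop out, and we get
$$\|D_x^pY\|\leq C_{\mathcal K}\big(\|Qw\|+\lambda^p\|w\|\big).$$
For large $\lambda$ the left-hand side is at least $c_{\mathcal K}B^p\lambda^p\|w\|$.
\end{proof}

\begin{lemma}\label{lemchar}
If $M_1$, then $M_2$, and then $\lambda$ are large enough, we have $\|Qw\|\geq c_1M_2\Theta\|w\|$ for all $w\in L^2$ with spectrum in $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $Y=\mathcal U_\Phi w$. By ellipticity, $\|Y\|$ is comparable to $\lambda^p\|w\|$. Let $h$ be any function whose derivatives are bounded uniformly in $\lambda$. Up to a term which is $O(\lambda^{-\infty})\|Y\|$ in every Sobolev norm, $hY_k$ has spectrum in
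\begin{equation}\label{enlarged}
\{\tfrac14\leq\varsigma_1\hat\tau\leq4,\ \tfrac12B^{-2}\leq\varsigma_2\hat\xi\leq2\}.
\end{equation}
Likewise, the part of $Qw$ with $|\hat\xi|>2$ is negligible. Put $f_k=\Phi(\partial_t+\gamma+cD_x^2-\ell_k)\Phi^{-1}Y_k$. By \eqref{intertwine},
\begin{equation}\label{fk}
f_k=f_k'+c(t)f_k'',\qquad\|f_k'\|\leq C(\lambda^p\|Qw\|+\|Y\|),\qquad\|f_k''\|\leq C\lambda\|Y\|.
\end{equation}
We claim that for every $k$
\begin{equation}\label{claim}
M_2\Theta\|Y_k\|^2\leq C\lambda^p\|Qw\|\|Y\|+C\Theta\|Y\|^2.
\end{equation}
Summing in $k$ and taking $M_2$ large then proves the lemma.

\textbf{Case 1:} $\tau$ and $a_k\xi^p$ have opposite signs on $\Gamma_0$. We have
$$\im\langle f_k,Y_k\rangle=\re\langle(D_t-a_kD_x^p)Y_k,Y_k\rangle+O(\lambda^{p-1})\|Y\|^2.$$
Apply \eqref{enlarged} with $h=1$ and $h=|a_k|^{1/2}$. With \eqref{fk} this gives
$$\lambda^p\|Y_k\|^2\leq C\lambda^p\|Qw\|\|Y\|+C\lambda^{p-1}\|Y\|^2,$$
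which implies \eqref{claim} for large $\lambda$.

\textbf{Case 2:} $\tau$ and $a_k\xi^p$ have the same sign on $\Gamma_0$. Then $\varsigma a_k\xi^{p-1}>0$ there. Using \eqref{enlarged} with $h=(|a_k|\fm)^{1/2}$ and $h=\fm^{1/2}$, and the bounds $|\partial_x^i\fm|\leq C_i\fm$, we obtain
\begin{align*}
\re\langle\varsigma a_k\fm D_x^{p-1}Y_k,Y_k\rangle&\geq c_1\lambda^{p-1}\|\fm^{1/2}Y_k\|^2-\|Y\|^2,\\
\|\fm^{1/2}D_x^iY_k\|&\leq C\lambda^i\|\fm^{1/2}Y_k\|+\lambda^{-2p}\|Y\|,\qquad i\leq p.
\end{align*}
For large $\lambda$ these constants do not depend on $M_1$. Since $|\fg_{kj}|\leq\lambda^{j-1}\fm$, the second term of \eqref{conjell} dominates the third one once $M_1$ is large. We fix such an $M_1$. The same term dominates $\mathcal R'$ for large $\lambda$, and $\mathcal R''$ contributes $O(\Theta)\|Y\|^2$. For the dissipative term we use Plancherel's theorem in $x$. Thus
$$\re\langle f_k,Y_k\rangle\geq\int\big(-\partial_t\varphi+2c_1\lambda^2c(t)\big)|Y_k|^2d\bx-C\Theta\|Y\|^2,$$
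with a smaller $c_1$. Moreover $|\langle cf_k'',Y_k\rangle|\leq c_1\lambda^2\int c|Y_k|^2+C\|Y\|^2$. Now $-\partial_t\varphi=M_2\Theta/(1+t^2/T^2)$ is at least $M_2\Theta/5$ for $|t|\leq2T$. For $|t|\geq2T$ and large $\lambda$ the same lower bound holds for $c_1\lambda^2c(t)$. This proves \eqref{claim}.
\end{proof}

We now combine these bounds, with exponentially small errors. Let $0<\eps\leq B^{-2}/10$ and
$$S_i=\{l\in\Z^2:\big||\hat l|-1\big|\leq i\eps\},\qquad K=\tfrac12s_0\eps^{1/\theta}\omega.$$
For small $\eps$, the gain $K$ in the next estimate is much larger than the loss $\eps s_0\omega$.

\begin{proposition}\label{proplocal}
For each such $\eps$ there are $T$ and $\lambda_0$ with the following property. Let $\lambda=[n]\geq\lambda_0$, $0\leq\gamma\leq\lambda^{p+1}$ and $1\leq r\leq\infty$. If $v\in L^r$ has spectrum in $\{|\hat\zeta|\leq2\}$, then
$$\|\Box_nv\|_{L^r}\leq e^{\eps s_0\omega}\Big(\sum_{l\in S_7}\|\Box_lPv\|_{L^r}+e^{-K}\|v\|_{0,r}\Big).$$
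The same holds for the adjoint $P^*$.
\end{proposition}

\begin{proof}
After reversing time, $P^*$ has the form \eqref{P} with $L^*$ in place of $L$. By Proposition \ref{propnormal} the same proof applies to it, so we only treat $P$. Put $\tilde v=\Phi v$. For $W\subset\Z^2$, let $\Pi_W$ be the orthogonal projection on the frequencies in $W+[0,1)^2$.

\textbf{Step 1: conjugation in frequency.} Let $\phi:\Z^2\to[-K,0]$ have Lipschitz constant $K/\eps$ in the rescaled variable. Then
$$|\phi(l'+l)-\phi(l')|\leq K\min\{1,|\hat l|/\eps\}\leq\tfrac12s_0\omega(l),$$
because $|\hat l|\leq[l]/\lambda$ when $[l]\leq\lambda$. Put $e^\phi=\sum_le^{\phi(l)}\Pi_{\{l\}}$ and $E=e^\phi Qe^{-\phi}-Q$. The norm of $\Pi_{\{l'+l\}}B_j\Pi_{\{l'\}}$ is at most $\sum_{|l''-l|\leq2}\|\Box_{l''}B_j\|_{L^\infty}$. In $E$ this block is multiplied by $e^{\phi(l'+l)-\phi(l')}-1$. Schur's test and \eqref{Qcoeff} give, for $w=\Pi_Ww$ with $W\subset S_6$,
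\begin{equation}\label{E1}
\|Ew\|\leq C\eps^{-1}K\lambda^{p-1}\|w\|=o(\lambda^p)\|w\|.
\end{equation}
Suppose also that $\phi$ depends only on $\hat\tau$ within rescaled distance $\eps$ of $W$. For $|\hat l|\leq\eps$ the increment of $\phi$ is then at most $K|l_1|/(\eps\lambda^p)$. The terms with $|\hat l|>\eps$ contribute $O(\lambda^pe^{-K})$. In this case, therefore,
\begin{equation}\label{E2}
\|Ew\|\leq C\eps^{-1}K\|w\|\leq C\Theta\|w\|.
\end{equation}
We fix $M_2$ so large that Lemma \ref{lemchar} and \eqref{E2} imply $\|(Q+E)w\|\geq\|w\|$ on $\Gamma_0$. Lemma \ref{lemell} and \eqref{E1} imply the same on $\Gamma_1$ and $\Gamma_2$. In each of these cases we take $w=e^\phi\Pi_W\tilde v$ and obtain
\begin{equation}\label{CTest}
\|e^\phi\Pi_W\tilde v\|\leq\|e^\phi Q\tilde v\|+C\lambda^{p+1}\|e^\phi\Pi_{W^c}\tilde v\|_{H^p(\R^2)}.
\end{equation}

\textbf{Step 2: elliptic frequencies.} Put $\mathcal E=\|\Pi_{S_6}Q\tilde v\|+e^{-K}\|\tilde v\|_{H^p}$. Apply \eqref{CTest} with $W=S_6\cap\{|\hat\xi|\leq5B^{-2}\}$ and with $W=S_6\cap\{|\hat\xi|\geq1/5\}$. In both cases take $\phi=K\min\{0,\eps^{-1}\dist(\cdot,W^c)-1\}$, the distance being the rescaled one. We get
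\begin{equation}\label{ellZ}
\|\Pi_{\mathcal Z}\tilde v\|\leq\lambda^C\mathcal E,\qquad\mathcal Z=S_5\cap\{|\hat\xi|\leq4B^{-2}\text{ or }|\hat\xi|\geq\tfrac14\}.
\end{equation}

\textbf{Step 3: the other frequencies.} Let $V=\{l:|\hat l-\hat n|\leq\eps\}$. We claim that
\begin{equation}\label{Vest}
\|\Pi_V\tilde v\|\leq\lambda^C\mathcal E.
\end{equation}
If $V\subset\mathcal Z$, this is \eqref{ellZ}. Otherwise $\hat n_1=\varsigma_1$, and $V$ is contained in both of the sets
\begin{align*}
W&=\{|\hat\tau-\varsigma_1|\leq2\eps,\ 3B^{-2}\leq\varsigma_2\hat\xi\leq\tfrac13\},\\
W'&=\{|\hat\tau-\varsigma_1|\leq\eps,\ 2B^{-2}\leq\varsigma_2\hat\xi\leq\tfrac12\}.
\end{align*}
Take $\phi=-K\min\{1,\eps^{-1}\dist(\cdot,W')\}$. It vanishes on $V$, equals $-K$ outside $S_2$, and depends only on $\hat\tau$ near $W$. A point of $W^c$ where $\phi>-K$ belongs to $\mathcal Z$. So \eqref{Vest} follows from \eqref{CTest} and \eqref{ellZ}.

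\textbf{Step 4: removal of the weight.} Put $A=e^{\eps s_0\omega/3}$. By \eqref{smallphi} and a shift of contour,
$$|\Box_le^{-\varphi}|\leq CAe^{-T|l|/4},\qquad|\Box_l\Phi|\leq CAe^{-T|l|/4}\psi.$$
Since $K=o(\lambda)$, the functions $e^{-\varphi}$ and $\Phi$ have spectrum in $\{|\hat\zeta|\leq\eps/2\}$, up to errors bounded by $Ae^{-K}$ and $Ae^{-K}\psi$ respectively. Let $k_n$ be the convolution kernel of $\Box_n$. Then
$$\Box_nv(\bx_0)=\int\tilde v(\bx)\,e^{-\varphi(\bx)}\,\psi(\bx)^{-1}k_n(\bx_0-\bx)\,d\bx.$$
As $\psi^{-1}$ is a polynomial, $\psi^{-1}k_n(\bx_0-\cdot)$ has spectrum in $-n+[-1,1]^2$, and its $L^2$ norm is bounded. Hence $|\Box_nv(\bx_0)|\leq CA(\|\Pi_V\tilde v\|+e^{-K}\|\tilde v\|)$. Using \eqref{Vest} and $Q\tilde v=\Phi Pv$, we find
$$|\Box_nv(\bx_0)|\leq\lambda^CA^2\Big(\sum_{l\in S_7}\|\psi\Box_lPv\|+e^{-K}\sum_l\Big(\|\psi\Box_lPv\|+\sum_{|\alpha|\leq p}\|\psi\Box_l\partial^\alpha v\|\Big)\Big).$$
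By \eqref{PP} and Young's inequality, the $L^r$ norm of $\bx_0\mapsto\|\psi\Box_lf\|$ is at most $C\lambda^{2p}\|\Box_lf\|_{L^r}$. Also $\|Pv\|_{0,r}+\|\partial^\alpha v\|_{0,r}\leq\lambda^C\|v\|_{0,r}$. For large $\lambda$ we have $\lambda^CA^2\leq A^3$, which ends the proof.
\end{proof}

\section{The linear problem}\label{sec:linear}

From now on we omit the Lebesgue exponent from the norms when it is clear.

\begin{proposition}\label{proplinear}
There are $T,\gamma_0,C$ such that the following holds for all $u$ satisfying \eqref{hyp} and all $\gamma\geq\gamma_0$. For every $f\in X^q_{3\delta}$ the equation $Pv=f$ has a unique solution $v=P^{-1}f\in X_0^q$, and:
\begin{itemize}
\item[\textup{(i)}] $\|v\|_s\leq C\|f\|_{s+\delta}$ for $0\leq s\leq s_0$;
\item[\textup{(ii)}] $\|v\|_s\leq C_\gamma(\|f\|_{s+\delta}+\mathcal M_{s+\delta}\|f\|_{s_0+\delta})$ for $s_0\leq s\leq\theta s_0$;
\item[\textup{(iii)}] if $f=0$ for $t<t_0$, then $v=0$ for $t<t_0$.
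\end{itemize}
\end{proposition}

\begin{proof}
Put $d=20\theta s_0\eps$. Since $\theta>1$, we can fix $\eps$ so small that $10d\leq\delta(\eps/3)^{1/\theta}$. Take $T,\lambda_0$ from Proposition \ref{proplocal}, and assume $\lambda_1:=\gamma^{1/(p+1)}\geq\lambda_0$. Let $v\in L^r$ and $v_n=\|\Box_nv\|_{L^r}$. We first show that, for $-s_0\leq s\leq\theta s_0$,
\begin{equation}\label{high}
\sum_{[n]\geq\lambda_1}e^{s\omega(n)}v_n\leq C\big(\|Pv\|_{s+\delta}+\|v\|_{s-d}+\mathcal M_{s+\delta}\|v\|_{s_0}\big),
\end{equation}
where the last term is absent if $s\leq s_0$.

For each $n$, apply Proposition \ref{proplocal} to $v^\sharp=\sum_{l\in S_9}\Box_lv$, and note that $\Box_nv^\sharp=\Box_nv$. For $l\in S_7$,
$$\|\Box_lPv^\sharp\|_{L^r}\leq\|\Box_lPv\|_{L^r}+C\sum_{l'\notin S_9}\alpha_{l-l'}(1+[l'])^pv_{l'}.$$
Here $\alpha_m$ is the sum of the norms $\|\Box_{m'}h\|_{L^\infty}$, over $|m'-m|\leq3$ and $h=A_0,\dots,A_p,c$. For $l\in S_9$ we have $|\omega(l)-\omega(n)|\leq10\eps\omega(l)$, and each $l$ occurs for polynomially many $n$. Multiplying by $e^{s\omega(n)}$ and summing, we bound the left-hand side of \eqref{high} by a constant times
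$$\|Pv\|_{s+d}+\|v\|_{s-d}+\sum_{l,l'}e^{(s+d)\omega(l)}\alpha_{l-l'}(1+[l'])^pv_{l'}.$$
The last sum is restricted to $[l-l']\geq\eps[l']/3$, so that $10d\,\omega(l')\leq\delta\,\omega(l-l')$. If $|s|\leq s_0$, subadditivity gives
$$(s+d)\omega(l)\leq(s-2d)\omega(l')+(s_0+\delta/2)\omega(l-l').$$
By \eqref{concave} this remains true for $s_0<s\leq\theta s_0$ when $[l-l']\leq[l']$. In the remaining case \eqref{concave} gives
$$(s+d)\omega(l)\leq(s_0-2d)\omega(l')+(s+\delta)\omega(l-l').$$
This proves \eqref{high}.

For $|s|\leq s_0$ and low frequencies, the identity $\gamma v=Pv-(P-\gamma)v$ yields
$$\sum_{[n]<\lambda_1}e^{s\omega(n)}v_n\leq\gamma^{-1}\|Pv\|_s+C\lambda_1^{-1}\|v\|_s.$$
The frequencies $[n]\geq\lambda_1$ contribute at most $\exp(-d\lambda_1^{1/\theta})\|v\|_s$ to $\|v\|_{s-d}$. So for large $\gamma$ we can absorb the error terms, and we obtain
\begin{equation}\label{apriori}
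\|v\|_{s,r}\leq C\|Pv\|_{s+\delta,r}\qquad\text{if }|s|\leq s_0\text{ and }\|v\|_{s,r}<\infty.
\end{equation}
The constant is independent of $\gamma$. The same holds for $P^*$, whose coefficients are bounded in $X^\infty_{s_0+\delta/2}$.

Uniqueness follows from \eqref{apriori}. For existence, let $q'$ be the dual exponent of $q$. For $w\in\mathscr S(\R^2)$,
$$|\langle f,w\rangle|\leq C\|f\|_{3\delta,q}\|w\|_{-3\delta,q'}\leq C\|f\|_{3\delta,q}\|P^*w\|_{-2\delta,q'}.$$
The Hahn--Banach theorem gives $v\in\mathscr S'$ with $Pv=f$ and $\|\Box_nv\|_{L^q}\leq Ce^{-2\delta\omega(n)}\|f\|_{3\delta}$. Thus $v\in X_\delta^q$. Repeated use of \eqref{high} raises the index of $v$ in steps of size $d$, as long as the right-hand side is finite. Then (i) follows from \eqref{apriori}, and (ii) follows from (i) and finitely many applications of \eqref{high}.

We prove (iii). For $t\leq-1$ we have $b=0$ and $u=0$, so $L$ has a symbol $L_0(\xi)$ independent of $(t,x)$. The $\fg_{kj}$ vanish at the origin. By Proposition \ref{propnormal}, the eigenvalues of $L_0(\xi)$ thus have bounded real parts, and we take $\gamma_0$ larger than this bound. For $t'<t<\min\{t_0,-1\}$, the function $v(t)$ is obtained from $v(t')$ by the multiplier
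$$\exp\Big((t-t')(L_0(\xi)-\gamma)-\xi^2\int_{t'}^tc\Big).$$
As $t'\to-\infty$ it tends to zero, locally uniformly with all its $\xi$-derivatives. Since $v$ is bounded, $v(t)=0$.

It follows that $e^{-\gamma'(t-t_0)}v\in X_0^q$ for all $\gamma'>0$. Apply \eqref{apriori} to this function, with $s=0$ and $\gamma+\gamma'$ in place of $\gamma$. Let $h>0$. On the right-hand side we insert a cutoff equal to $1$ for $t\geq t_0$ and to $0$ for $t\leq t_0-h$. This gives
$$\|e^{-\gamma'(t-t_0)}v\|_{L^q}\leq C\|e^{-\gamma'(t-t_0)}f\|_\delta\leq C_he^{2h\gamma'}\|f\|_\delta.$$
Letting $\gamma'\to\infty$, we get $v=0$ for $t<t_0-3h$, and $h$ is arbitrary.
\end{proof}

We also need a nonlinear version of (iii).

\begin{lemma}\label{lemcausal}
There is $\delta_0=\delta_0(s_0,p,\theta)\in(0,s_0/12]$ with the following property. Let $\delta\leq\delta_0$ and let $P$ be as in Proposition \ref{proplinear}. Let $\mathcal Q(v)$ be a quadratic expression in $Jv$ with coefficients in $X^\infty_{s_0}$. If $v\in X_{s_0}^q$ vanishes near $t=-\infty$ and $Pv=\mathcal Q(v)$ for $t<t_1$, then $v=0$ for $t<t_1$.
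\end{lemma}

\begin{proof}
Suppose that $v=0$ for $t<t_0$, where $t_0<t_1$. It suffices to show that $v=0$ for $t<t_0+h$ with some $h>0$. Put $I(t')=\|v\|_{L^q(\{t<t'\})}$ and $\alpha=1/(p\theta-1)$. We have $\|\partial_t^lv\|_{L^q}\leq C\,C_0^l\,l!^{p\theta}$ with $C_0=C_0(s_0,p,\theta)$. Taylor's formula, optimized in $l$, gives
\begin{equation}\label{flat}
I(t_0+2h)\leq C\exp(-c_0h^{-\alpha}),\qquad c_0=c_0(s_0,p,\theta)>0.
\end{equation}

For $\eta>0$ let $e(t)=\exp(-\eta t^{-\alpha})$ for $t>0$, and $e(t)=0$ otherwise. This function is of Gevrey order $p\theta$. So it belongs to $X_{12\delta}^\infty$ if $\delta$ is small in terms of $\eta$. For $0<h\leq1$, the integral of $e(t)e(h-t)$ is at least $\frac h2\exp(-2\eta(h/4)^{-\alpha})$. A normalized primitive of this product gives a cutoff $\chi$ with
$$\chi=1\text{ for }t\leq t'-h,\qquad\chi=0\text{ for }t\geq t',\qquad\|\chi\|_{12\delta,\infty}\leq C\exp(C_1\eta h^{-\alpha}),$$
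where $C_1$ depends only on $\alpha$.

Let $t'<t_1$. By Proposition \ref{proplinear}(iii), $v=P^{-1}\mathcal Q(\chi v)$ for $t<t'-h$. Using Lemma \ref{lemspaces}(iii) with $\kappa=1/4$, we get
$$I(t'-h)\leq C\|\chi v\|_{2\delta}^2\leq C\|\chi v\|_{L^q}^{3/2}\|\chi v\|_{12\delta}^{1/2}\leq C\exp(C_1\eta h^{-\alpha})I(t')^{3/2}.$$
Start from $t'=t_0+2h$ and iterate with the steps $h_\nu=h/(\nu+2)^2$, $\nu\geq0$, whose sum is less than $h$. By \eqref{flat}, the successive values $I_\nu$ satisfy
$$(2/3)^\nu\log I_\nu\leq C-c_0h^{-\alpha}+C_1\eta h^{-\alpha}\sum_{i\geq0}(2/3)^{i+1}(i+2)^{2\alpha}.$$
Choose $\eta$ so that the last term is at most $\frac12c_0h^{-\alpha}$; this fixes $\delta_0$. For small $h$ the right-hand side is negative. Then $I_\nu\to0$, and so $I(t_0+h)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

Reversing time preserves the hypotheses, so we consider positive times only.

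\subsection{An approximate solution}
We use Borel's theorem in Gevrey classes \cite{Ca,Pe}, in the following form. Given $\vartheta>1$ and $A>0$, there is $C$ such that every sequence with $|c_l|\leq A^ll!^\vartheta$ is the sequence of derivatives at $0$ of a function $h$ with $|h^{(i)}|\leq C^{i+1}i!^\vartheta$ on $[-1,1]$. Apply this with $\vartheta=p\theta$ to sequences with one nonzero term. We get real functions $h_l$ with Taylor series $t^l$ and
$$|h_l^{(i)}|\leq C^{i+1}i!^{p\theta}A^{-l}l!^{1-p\theta}.$$
For $g\in\mathcal B$ take the $g_l$ of Lemma \ref{lemformal}, with $t_0=0$, and put
$$u^0=\chi(t)\sum_lh_l(t)g_l(x),\qquad f^0=\mathbf 1_{\{t>0\}}\big(F(b,Ju^0)-\partial_tu^0\big).$$
Here $A$ is large, and $\chi$ is a cutoff with small support, equal to $1$ near $0$. By convexity, $(b,Ju^0)$ stays in a compact subset of $\Omega$. Let $\mathcal K$ be a compact neighbourhood of this subset in $\Omega$. The bracket defining $f^0$ is flat at $t=0$, so both $u^0$ and $f^0$ satisfy \eqref{aniso} with $r=q$. All constants below are uniform for $g\in\mathcal B$.

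Put $F_\alpha=\partial_z^\alpha F(b,Ju^0)/\alpha!$. By Cauchy's estimates and Lemma \ref{lemspaces}, there is $s_0>0$ such that
$$\|u^0\|_{\theta s_0,q}+\|f^0\|_{\theta s_0,q}\leq C,\qquad\|F_\alpha\|_{\theta s_0,\infty}\leq C^{|\alpha|+1}.$$
Fix $\delta\leq\delta_0$ with $25\delta\leq(\theta-1)s_0$, and write $|v|_i=\|v\|_{s_0+i\delta,q}$. Fix $M$ so that $u^0+v'$ satisfies \eqref{hyp} whenever $v'$ vanishes for $t\leq-1$ and $|v'|_2$ is small. Then take $T$ and $\gamma=\gamma_0$ from Proposition \ref{proplinear}.

Let $e_\gamma(t)$ be $e^{\gamma t}$ times a cutoff supported in $(-1,1)$ and equal to $1$ for $|t|\leq1/2$. For small $v$ define
$$\mathcal F(v)=(\partial_t+\gamma+cD_x^2)v-\sum_{|\alpha|\geq1}F_\alpha e_\gamma^{|\alpha|-1}(Jv)^\alpha.$$
Its derivative $P_v$ at $v$ is exactly the operator \eqref{P} associated with $u=u^0+e_\gamma v$. For $0\leq t\leq T$ we have
\begin{equation}\label{equiv}
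\partial_tu-F(b,Ju)=e^{\gamma t}\mathcal F(v)-f^0.
\end{equation}
For $0<T_*\leq T$ put $f^1=e^{-\gamma t}f^0$ and $f(t,x)=f^1(t,x)-f^1(t-T_*,x)$. Then $f=f^1$ for $t\leq T_*$, and
$$|f|_1\leq CT_*,\qquad|f|_{24}\leq C.$$
We shall solve $\mathcal F(v)=f$ on $\R^2$.

\subsection{The iteration}
Let $|v|_2$ and $|h|_2$ be small. All the indices used are at most $\theta s_0$, so Lemma \ref{lemspaces}(ii) and Proposition \ref{proplinear} give
\begin{gather*}
|\mathcal F(v)|_{24}+\mathcal M_{s_0+24\delta}\leq C(1+|v|_{25}),\qquad|P_vw|_1\leq C|w|_2,\\
|\mathcal F(v+h)-\mathcal F(v)-P_vh|_1\leq C|h|_2^2,\\
|P_v^{-1}w|_0\leq C|w|_1,\qquad|P_v^{-1}w|_{23}\leq C\big(|w|_{24}+(1+|v|_{25})|w|_1\big).
\end{gather*}
Let $N_{\nu+1}=N_\nu^{3/2}$ for $\nu\geq1$, with $N_1$ large. Let $\Sigma_\nu$ be the sum of the $\Box_n$ with $e^{\delta\omega(n)}\leq N_\nu$. Starting from $v_1=0$, define
$$r_\nu=f-\mathcal F(v_\nu),\qquad w_\nu=P_{v_\nu}^{-1}r_\nu,\qquad v_{\nu+1}=v_\nu+\Sigma_\nu w_\nu.$$
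If $\K=\R$, all these functions are real. We claim that
$$|r_\nu|_1\leq N_\nu^{-10},\qquad1+|v_\nu|_{25}\leq N_\nu^5.$$
For $\nu=1$ this holds if $T_*$ is small in terms of $N_1$. Assume it up to $\nu$. Then $|w_\nu|_0\leq CN_\nu^{-10}$ and $|w_\nu|_{23}\leq CN_\nu^5$. Hence
$$|\Sigma_\nu w_\nu|_2\leq CN_\nu^{-8},\quad|\Sigma_\nu w_\nu|_4\leq CN_\nu^{-6},\quad|\Sigma_\nu w_\nu|_{25}\leq CN_\nu^7,\quad|(I-\Sigma_\nu)w_\nu|_2\leq CN_\nu^{-16}.$$
In particular $|v_{\nu+1}|_4\leq CN_1^{-6}$ remains small. Moreover
$$|r_{\nu+1}|_1\leq|P_{v_\nu}(I-\Sigma_\nu)w_\nu|_1+C|\Sigma_\nu w_\nu|_2^2\leq CN_\nu^{-16},\qquad1+|v_{\nu+1}|_{25}\leq CN_\nu^7.$$
For $N_1$ large this proves the claim for $\nu+1$. So $v_\nu$ converges to a solution $v$ of $\mathcal F(v)=f$ with $|v|_4\leq CN_1^{-6}$.

For $t<0$ the equation reads $P_0v=\mathcal Q(v)$, where $\mathcal Q$ is as in Lemma \ref{lemcausal}. Its coefficients contain the factor $e_\gamma$, so they vanish for $t\leq-1$. By Proposition \ref{proplinear}(iii), $v=0$ for $t\leq-1$. By Lemma \ref{lemcausal}, $v=0$ for $t\leq0$. In view of \eqref{equiv}, the function $u=u^0+e_\gamma v$ solves \eqref{CP} on $[0,T_*]$. The uniform Gevrey bounds for $u(t,\cdot)$ follow from Lemma \ref{lemspaces}(i) and the Sobolev inequality in $t$.

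\subsection{Uniqueness and continuous dependence}
Let $u,\tilde u$ be solutions of class $G_q^\theta$ which agree at an interior time. After a translation this time is $0$, and we may cut off $b$ outside a neighbourhood of it. By Lemma \ref{lemformal}, both solutions satisfy \eqref{aniso}, and $\tilde u-u$ is flat at $t=0$. Let $\chi$ be a cutoff equal to $1$ near $0$. Choose $s_0$ small in terms of the Gevrey constants of $b,u,\tilde u$, then $\delta\leq\delta_0$, and then the operator $P$ of Proposition \ref{proplinear} for $\chi u$. By Taylor's formula for $F$, the function
$$v=\mathbf 1_{\{t>0\}}\chi e^{-\gamma t}(\tilde u-u)$$
satisfies the hypotheses of Lemma \ref{lemcausal} with some $t_1>0$. So $u=\tilde u$ for small positive times, and uniqueness follows by connectedness.

Finally let $g,\tilde g\in\mathcal B$ with $\|g-\tilde g\|_{L^q}\to0$. We mark by a tilde the objects built from $\tilde g$. By interpolation all derivatives of $g-\tilde g$ tend to zero in $L^q$, and hence so does each $g_l-\tilde g_l$. The series defining $u^0$ converges uniformly on $\mathcal B$. By Lemma \ref{lemspaces}(iii) it follows that
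$$|u^0-\tilde u^0|_3+|f-\tilde f|_1+|\mathcal F(\tilde v)-\tilde{\mathcal F}(\tilde v)|_1\to0.$$
Therefore
$$|\tilde v-v|_0\leq C|P_v(\tilde v-v)|_1\leq o(1)+C|\tilde v-v|_2^2\leq o(1)+C|\tilde v-v|_0\,|\tilde v-v|_4.$$
The last term is absorbed if $N_1$ is large. This completes the proof. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

The equation is now autonomous. Let $\nu_j$ be the least degree of a part of $\rho_{1j},\dots,\rho_{Nj}$ which is not a total derivative. Then $\Xi$ is the maximum of $p-j-(p-1)\nu_j/q$ over the $j$ with $\nu_j<\infty$. It is continuous in $1/q$, and $G_q^\theta\subset G_\infty^\theta$. So we may assume $q<\infty$.

Choose an irrational $\varrho>(p-1)/q$ such that
$$\Xi':=\max_j\{p-j-\varrho\nu_j\}>1/\theta.$$
The maximum is attained at only one index $j_0$. There are an index $k_0$ and a $2\pi$-periodic trigonometric polynomial $\mathfrak p$ such that the part of degree $\nu_{j_0}$ of $\rho_{k_0j_0}$ has nonzero mean on $\mathfrak p$. Indeed, a polynomial with zero mean on every $\mathfrak p$ vanishes at the origin and is annihilated by $\mathsf E$, so it is a total derivative by \eqref{homotopy}. Fix $\eps>0$ with
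$$\Xi'-3p\eps>1/\theta,\qquad p\eps<1-1/\theta.$$

\subsection{Reduction to a uniform bound}
Let $\mathcal D$ be the Banach space with norm $\sup_kk!^{-\theta}\|\partial_x^kg\|_{L^q}$. Let $\mathcal K_n$ be an exhaustion of $\Omega_2$ by compact convex sets. Let $E_n$ be the set of $g\in\mathcal D$ which have a solution on $[-1/n,1/n]$ with
\begin{equation}\label{En}
Ju\in\mathcal K_n,\qquad|\partial_x^ku|\leq n^{k+1}k!^\theta\quad\text{for all }k.
\end{equation}
The set $E_n$ is translation invariant. By Ascoli's theorem it is closed in $\mathcal D$, even under locally uniform convergence. By Baire's theorem it suffices to show that every $E_n$ has empty interior.

Suppose that $E_n$ contains a ball with centre $g_*$. Then it contains $g_*(\cdot+x_0)+g$ for all $x_0$ and all small $g$. Since $g_*$ vanishes at infinity, letting $x_0\to\infty$ shows that \emph{$E_n$ contains a ball centred at the origin}. We shall contradict this.

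\subsection{Reduction to constant coefficients}
Let $u^*(t,x,\eta)$ be the Taylor polynomial in $t$, of a fixed degree at least $1/\eps$, of the formal solution with datum $\eta\mathfrak p$. It is periodic in $x$ and vanishes for $\eta=0$. We consider small $(t,\eta)$, and all objects in this subsection depend smoothly on them. A bar denotes the mean in $x$ of a function evaluated on $u^*$.

Fix $k$ and take $\ell_k[u^*]$ from the first part of Proposition \ref{propnormal}. In the variable
$$X=X_k(t,x,\eta)=\bar\mu_0^{-1}\int_0^x\mu_0[u^*]\,dx'$$
it is again $2\pi$-periodic. Its principal part is $i\alpha_kD_X^p$, where $\alpha_k=\sgn(a_k)\bar\mu_0^{-p}$. As in Section \ref{sec:normal}, we conjugate by $e^h$ and by operators $1+hD_X^{1-j}$, now with complex periodic $h$. These conjugations successively replace the coefficients by their means. Modulo order zero we reach
$$\ell_k^0(D_X)=i\alpha_kD_X^p+\sum_{j=1}^{p-1}c_{kj}(t,\eta)D_X^{p-j}.$$
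As in Proposition \ref{propnormal}, the conjugation can be realized by an elliptic differential operator of order $p$. Let $\mathcal V_k$ be the composition of this operator with the change of variable and the $k$-th row of $\mathcal U[u^*]$. Then
\begin{equation}\label{Vk}
\mathcal V_k(\partial_t-L[u^*])=(\partial_t-\ell_k^0-d_k\partial_X)\mathcal V_k+\text{terms of order at most }2p,
\end{equation}
where $d_k=-\partial_tX_k$ is real and periodic.

None of these transformations changes the mean of the exponent $\mu$ in \eqref{WKB}, modulo $O(\lambda^{1-p})$. For $\ell_k^0$ the exponent is constant. Hence $\ell_k^0(\bar\mu)=i\sgn(a_k)\lambda^p+O(1)$. Taking real parts and comparing coefficients, we obtain by induction on $j$
\begin{equation}\label{ckj}
\re c_{kj}=p\,\alpha_k\bar\mu_0^{j-1}\bar\rho_{kj}+\sum_{i<j}\kappa_{kji}\,\bar\rho_{ki},
\end{equation}
with smooth $\kappa_{kji}(t,\eta)$. The means $\bar\rho_{kj}$ and their $t$-derivatives are $O(\eta^{\nu_j})$.

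From now on $\lambda$ is a large number and $\eta=\lambda^{-\varrho}$. By \eqref{ckj} and the choice of $j_0,k_0,\mathfrak p$, there is $c_*\neq0$ such that
\begin{equation}\label{rates}
|\re c_{kj}|+|\partial_t\re c_{kj}|\leq C\lambda^{\Xi'-p+j},\qquad\sum_j\re c_{k_0j}(0,\eta)\lambda^{p-j}=(c_*+o(1))\lambda^{\Xi'}.
\end{equation}
Reversing time if necessary, we assume $c_*>0$.

\subsection{The data}
Put $R=\lambda^{p-1}$, $\omega=\lambda^{1/\theta}$ and $t_*=\lambda^{-3p\eps}$. Let $\chi$ be a compactly supported Gevrey function of order $\theta$, equal to $1$ on $[-1,1]$. Define
$$g^0=\eta\,\mathfrak p(x)\chi(x/R),\qquad\pi_\lambda=e^{-C_1\omega}e^{i\lambda X_{k_0}(0,x,\eta)}e_{k_0}[\eta\mathfrak p]\,\chi(x/R).$$
We have $\|g^0\|_{\mathcal D}\leq C\eta R^{1/q}\to0$. Cauchy's estimates on a strip of width $\omega/\lambda$ give $\|\pi_\lambda\|_{\mathcal D}\leq e^{(C-C_1)\omega}$. We fix $C_1$ so large that this tends to zero.

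If $\K=\R$, let $u^0,u^1,u^2$ be solutions satisfying \eqref{En} with data $g^0$, $g^0+\re\pi_\lambda$, $g^0+\im\pi_\lambda$, and put $v=(u^1-u^0)+i(u^2-u^0)$. If $\K=\C$, use the data $g^0$ and $g^0+\pi_\lambda$, and put $v=u^1-u^0$. In both cases $v(0)=\pi_\lambda$.

By \eqref{En} and the equation, each derivative of these solutions is bounded uniformly in $\lambda$. By Taylor's formula in $t$, they differ from $u^*$ by $O(\lambda^{-3p})$ for $|x|<R$ and $0\leq t\leq t_*$, together with any fixed number of $x$-derivatives. Thus
\begin{equation}\label{veq}
(\partial_t-L[u^*])v=\sum_{j\leq p}\mathcal E_j(t,x)\partial_x^jv,
\end{equation}
where the real-linear maps $\mathcal E_j$ and their $x$-derivatives are bounded everywhere, and are $O(\lambda^{-3p})$ in that region.

\subsection{Growth of the difference}
Let $K=3(C_1+1)\omega$ and $\varphi(x)=-K(\langle x/R\rangle-1)$. Then $|\varphi^{(i)}|\leq C_iKR^{-i}$ for $i\geq1$. Define $Y=(Y_0,\dots,Y_N)$ by
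$$Y_0=e^{\varphi(x)}v,\qquad Y_k=e^{\varphi(X)}\mathcal V_kv\quad(1\leq k\leq N).$$
In this subsection $\|\cdot\|$ is the norm of $L^2(\R)$. The functions $X_k-x$ and $\varphi'$ are bounded. So, by ellipticity, $\|Y\|_{H^i}$ is equivalent to $\|Y_0\|_{H^{2p+i}}$, uniformly in $\lambda$. By \eqref{En},
\begin{equation}\label{Ybounds}
\|\partial_x^kY_0\|\leq R^{1/2}C^{k+1}k!^\theta,\qquad\|Y(t)\|\leq CR^{1/2},\qquad\|Y(0)\|\geq e^{-C_1\omega}.
\end{equation}

We work on the largest interval $[0,t_1]\subset[0,t_*]$ on which $\|Y(t)\|\geq\frac12\|Y(0)\|$. By \eqref{Ybounds}, the part of $Y_0$ with frequencies $|\xi|>\lambda^{1+\eps}$ has $H^{4p}$ norm at most $CR^{1/2}\exp(-c\lambda^{(1+\eps)/\theta})$. This is less than $\|Y(t)\|$ for large $\lambda$. Hence
\begin{equation}\label{freq}
\|Y\|_{H^i}\leq C\lambda^{i(1+\eps)}\|Y\|,\qquad0\leq i\leq2p.
\end{equation}

Define diagonal operators $\mathcal G$ and $\mathcal S$ by $\mathcal G_0=\mathcal S_0=0$ and
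\begin{align*}
\mathcal G_k&=\sum_j\re c_{kj}\,D^{p-j}-\frac{p\alpha_k}2\big(\varphi'D^{p-1}+D^{p-1}\varphi'\big),\\
\mathcal S_k&=i\alpha_kD^p+i\sum_j\im c_{kj}\,D^{p-j}+d_k\partial_X+\tfrac12(\partial_Xd_k).
\end{align*}
Then $\mathcal G$ is symmetric and $\mathcal S$ is skew-symmetric. We claim that
\begin{equation}\label{Yeq}
\partial_tY=(\mathcal G+\mathcal S)Y+f,\qquad\|f\|\leq C\|Y\|.
\end{equation}
For $Y_0$ this is clear. For $Y_k$ we use \eqref{Vk}, whose remainder is bounded by $C\|Y\|$. Conjugation by $e^\varphi$ leaves, besides bounded terms, an operator of order $p-2$ with coefficients $O(K/R)$. By \eqref{freq} it contributes at most $C\omega\lambda^{p\eps-1}\|Y\|\leq C\|Y\|$. The right-hand side of \eqref{veq} contributes at most $C\lambda^{-3p}\|Y\|_{H^p}$ from $|x|<R$, and at most $CR^{1/2}e^{-K/3}$ from $|x|\geq R$. Both are bounded by $C\|Y\|$. This proves \eqref{Yeq}.

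The commutator of $\varphi'D^{p-1}$ with $D^p$ has order $2p-2$ and coefficients $O(KR^{-2})$. Commutation with $d_k\partial_X$ does not raise the order. So \eqref{rates} and \eqref{freq} give
$$\|(\partial_t\mathcal G+[\mathcal G,\mathcal S])Y\|\leq C\lambda^{\Xi'+2p\eps}\|Y\|.$$
Let $\mathcal N=\langle\mathcal GY,Y\rangle/\|Y\|^2$. From \eqref{Yeq} we obtain $\frac d{dt}\log\|Y\|\geq\mathcal N-C$ and
\begin{align*}
\|Y\|^2\mathcal N'&=\langle(\partial_t\mathcal G+[\mathcal G,\mathcal S])Y,Y\rangle+2\|(\mathcal G-\mathcal N)Y\|^2+2\,\re\langle f,(\mathcal G-\mathcal N)Y\rangle\\
&\geq-C\lambda^{\Xi'+2p\eps}\|Y\|^2.
\end{align*}

At $t=0$ we have $Y_{k_0}=e^{i\lambda X}h$ with $\|h\|_{H^p}\leq C\|h\|$. For $k\neq k_0$, the $k$-th row of the leading coefficient of $\mathcal U$ annihilates $e_{k_0}$. So all the other components, including $Y_0$, satisfy $\|Y_k\|_{H^i}\leq C\lambda^{i-1}\|Y\|$ for $i\leq p$. Since $K=o(\lambda^{\Xi'})$, it follows from \eqref{rates} that $\mathcal N(0)=(c_*+o(1))\lambda^{\Xi'}$.

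As $t_*\lambda^{2p\eps}\to0$, we conclude that $\frac d{dt}\log\|Y\|\geq\frac12c_*\lambda^{\Xi'}$ on $[0,t_1]$ for large $\lambda$. Thus $\|Y\|$ increases, $t_1=t_*$, and
$$\|Y(t_*)\|\geq\exp\big(\tfrac12c_*\lambda^{\Xi'-3p\eps}-C_1\lambda^{1/\theta}\big).$$
This contradicts \eqref{Ybounds} as $\lambda\to\infty$. \qed

\begin{remark}
For $q<\infty$ the proof shows that the data without solution form a residual subset of $\mathcal D$. Both time directions are needed in Theorem \ref{thm2}: the KdV--Burgers equation has $\Xi=2$ and is well-posed forward in time. The theorem does not exclude solutions of lower regularity than $G^\theta_\infty$. This question, the analytic case $\theta=1$, and systems with multiple characteristic roots are not treated here.
\end{remark}

\end{document}
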